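\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{main}{Main Result}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Equivalent kernels of determinantal point processes]{A four-point rule and the equivalent kernels of a determinantal point process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the kernels that define a given determinantal point process, a problem posed by Bufetov and Stevens. The problem reduces to irreducible kernels, and we show that the kernels equivalent to an irreducible one correspond, up to conjugation, to the assignments of signs to triples of points that obey one rule on quadruples. This holds on an arbitrary set over an arbitrary field, and for measurable kernels on an atomless measure space. It follows that an irreducible kernel without cuts is unique up to conjugation and transposition. In particular, Bufetov's uniqueness conjecture, which is false in general, holds as soon as one of the two kernels is a nonzero analytic kernel or a nonzero translation-invariant Hermitian correlation kernel on $\R^d$. For finite matrices we also obtain the number of diagonal similarity classes with the principal minors of a given irreducible matrix.
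\end{abstract}

\maketitle

\section{Introduction}

A \emph{kernel} on a set $X$ is a function $K\colon X\times X\to\F$ with values in a field. Two kernels $K$ and $L$ are \emph{equivalent} if
\begin{equation}\label{eq:equiv}
\det\big(K(z_i,z_j)\big)_{i,j=1}^n=\det\big(L(z_i,z_j)\big)_{i,j=1}^n
\quad\text{for all $n$ and all } z_1,\dots,z_n\in X.
\end{equation}
On a measure space we require this only almost everywhere. When $K$ is the kernel of a determinantal point process \cite{Sosh}, these determinants are the correlation functions $\rho_n$, and the kernels equivalent to $K$ are all the kernels of that process. Among them are the transpose $K^T$ and the \emph{conjugates} $g(a)K(a,b)/g(b)$, where $g$ is nowhere zero. Our goal is to find all the others. This freedom matters both in estimating a process from data \cite{GL} and in comparing two processes through their kernels \cite{Olsh}.

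For finite $X$ this is a classical question on principal minors. Engel and Schneider \cite{ES} answered it for symmetric matrices. Building on work with Hartfiel \cite{HL}, Loewy \cite{Loewy} proved that an irreducible matrix is determined up to conjugation and transposition if it has no \emph{cut}, that is, no partition of the indices into two sets of size at least two for which both off-diagonal blocks have rank at most one. Transposing one side of a cut preserves the principal minors \cite{Ahm}, and Chatterjee, Ghosh, Gurjar and Raj \cite{CGGR} proved by induction on the size that such moves, with conjugation and transposition, connect any two equivalent irreducible matrices.

Much less is known for infinite $X$. Stevens \cite{Stevens} asks for the classification and records a conjecture of Bufetov that conjugation and transposition always suffice. He proves it when both kernels are symmetric. The finite examples show that some hypothesis is needed. Mantelos proved the conjecture for two kernels none of whose $2\times2$ minors on four distinct points vanish, first for kernels without off-diagonal zeros \cite{Man1} and then in general \cite{Man2}. These results assume \eqref{eq:equiv} at every point and restrict both kernels. The difficulty in passing from finite to infinite sets is that a cut of a finite submatrix need not extend to $X$, and that $X$ can have a continuum of cuts.

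We describe an equivalent kernel by an invariant in place of a sequence of moves. Attach a variable $x_e$ to each point $e\in X$, let $x$ be the diagonal matrix of these variables, and form the \emph{resolvent}
\[
G=K+KxK+KxKxK+\cdots .
\]
The determinants \eqref{eq:equiv} determine the unordered pair $\{G_{ab}G_{bc}G_{ca},\,G_{ac}G_{cb}G_{ba}\}$ for each triple $\{a,b,c\}$. We call the triple \emph{chiral} if these two series differ. An equivalent kernel either keeps them or exchanges them, and so gives each chiral triple a sign $+$ or $-$. The \emph{four-point rule} asks that a quadruple containing triples of both signs can be labelled $a,b,c,d$ so that
\begin{equation}\label{eq:rule}
\begin{gathered}
\text{$abc$ and $abd$ are negative, $acd$ and $bcd$ are positive, and}\\
\text{some cut of $K$ separates $a,b$ from $c,d$.}
\end{gathered}
\end{equation}
Corollary~\ref{cor:components} and Proposition~\ref{prop:components} reduce the problem to irreducible kernels, for which the answer is as follows.

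\begin{main}[Theorems~\ref{thm:main} and~\ref{thm:measurable}]
Let $K$ be an irreducible kernel on a set, or an irreducible measurable kernel on an atomless measure space. The conjugacy classes of kernels equivalent to $K$ are in bijection with the sign functions that obey the four-point rule.
\end{main}

The constant sign functions belong to $K$ and $K^T$, and any other one forces a cut. This extends Loewy's theorem to both infinite settings, and gives a short proof of it for finite matrices.

\begin{main}[Corollary~\ref{cor:rigid}, Theorem~\ref{thm:rigid}]
If $K$ is irreducible and has no cut, then every kernel equivalent to $K$ is conjugate to $K$ or to $K^T$.
\end{main}

\begin{main}[Corollary~\ref{cor:classical}]
The same conclusion holds, with no assumption on the second kernel beyond measurability, if $K$ is a nonzero real-analytic kernel on a connected open subset of $\R^d$ or a nonzero translation-invariant Hermitian correlation kernel on $\R^d$.
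\end{main}

This applies to the sine, Airy, Bessel, Pearcey, Ginibre and Bergman kernels. In the presence of cuts, uniqueness can fail badly.

\begin{example*}[Section~\ref{sec:examples}]
The equal mixture of the Poisson processes of intensities $1$ and $3$ on $[0,1]$ is determinantal, and it has a continuum of pairwise non-conjugate bounded kernels.
\end{example*}

The cuts of a finite matrix are organized by a tree, and there the four-point rule can be solved explicitly.

\begin{main}[Theorem~\ref{thm:count}]
The matrices with the same principal minors as a given irreducible matrix form exactly $2^p\prod_v(d_v-1)!$ conjugacy classes. Here $p$ is the number of chiral prime vertices of its tree of cuts, and the $d_v$ are the degrees of the chiral circular vertices.
\end{main}

Several ingredients come from earlier work. The use of a generic diagonal matrix to remove zero entries goes back to \cite{HL,Loewy}. Al Ahmadieh and Vinzant \cite{AV} encode a matrix with given principal minors by compatible factorizations of Rayleigh differences, and our signs record such a choice of factors; see \eqref{eq:rayleigh}. The dichotomy for triangles and its treatment by cocycles appear, for $K$ itself, in \cite{Man1,Man2}. Lemma~\ref{lem:four} is essentially the $4\times4$ case of \cite{CGGR}, and Lemma~\ref{lem:HG} is close to a theorem of Aravind et al.\ \cite{ACGGRS}, by which minors of order at most four suffice after a generic shift and inversion. We give proofs of the forms that we need. The main new steps are Proposition~\ref{prop:cut}, which produces a cut of all of $X$ from a single quadruple, and the construction of a kernel from its signs.

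Section~\ref{sec:background} collects the facts that we use on walks and resolvents. In Section~\ref{sec:rule} we state the classification for sets and prove that the four-point rule is necessary, and in Section~\ref{sec:construct} we prove that it is sufficient. Section~\ref{sec:fibers} treats kernels without cuts and finite matrices. Section~\ref{sec:measure} carries the results over to measure spaces, and Section~\ref{sec:examples} contains the example above.

\section{Background and notation}\label{sec:background}

Until Section~\ref{sec:measure}, $X$ is any nonempty set and $\F$ is any field. We write $K[S,T]$ for the restriction of $K$ to $S\times T$ and $K_Y$ for $K[Y,Y]$. A \emph{cut} of $K$ is a set $S\subset X$ such that $S$ and $T=X\setminus S$ have at least two elements each, and $K[S,T]$ and $K[T,S]$ have rank at most one. For distinct points we write $ab|cd$ if some cut contains $a,b$ and neither of $c,d$.

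\subsection{Walks and cycle sums}
The \emph{weight} of a walk $w=(z_0,\dots,z_n)$, $n\geq0$, is $K[w]=\prod_{i=1}^nK(z_{i-1},z_i)$. We abbreviate the weight of the cycle $(a,b,c,a)$ by $K[abc]$, and similarly for other cycles. Two points \emph{communicate} if each can be reached from the other by a walk of nonzero weight. The classes of this relation are the \emph{components} of $K$, and $K$ is \emph{irreducible} if there is only one.

For a finite nonempty set $Y$, let $\kappa_Y(K)$ be the sum of the weights of the $(|Y|-1)!$ cycles with vertex set $Y$. By the cycle decomposition of permutations, $\det K_Y$ is $\pm\kappa_Y(K)$ plus a polynomial in the cycle sums of proper subsets. Hence two kernels are equivalent if and only if they have the same cycle sums.

The next lemma is a form of the classical fact that cycle products determine an irreducible matrix up to conjugation \cite{FP}.

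\begin{lem}\label{lem:walks}
Let $W$ be an $\F$-valued function on the closed walks in $X$. Suppose that on each finite subset, $W$ is the weight function of a kernel over some extension of $\F$. Let $o\in X$, and suppose that for every $a$ we are given walks $p_a$ from $o$ to $a$ and $q_a$ from $a$ to $o$ with $W(p_aq_a)\neq0$. Then
\begin{equation}\label{eq:fromwalks}
L(a,b)=\frac{W\big(p_a\,(a,b)\,q_b\big)}{W(p_bq_b)}
\end{equation}
gives every closed walk $w$ the weight $W(w)$. Any kernel $L'$ with this property satisfies $L(a,b)=g(a)L'(a,b)/g(b)$, where $g(a)=L'[p_a]$.
\end{lem}

\begin{proof}
The second claim follows by substituting the weights of $L'$ into \eqref{eq:fromwalks}. For the first, make the same substitution on a finite set that contains $w$ and the walks $p_a,q_a$ for all $a$ on $w$.
\end{proof}

If a kernel has no zeros off the diagonal, we can take $p_a$ and $q_a$ of length at most one. Such a kernel is therefore determined up to conjugation by the weights of its cycles of length at most three.

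\subsection{The resolvent}
Consider the ring of all formal $\F$-linear combinations of monomials in the variables $x_e$, $e\in X$. A nonzero element stays nonzero when the variables outside a large enough finite set are put equal to zero, so this ring is a domain. The derivations $\partial_e=\partial/\partial x_e$ extend to its fraction field. The resolvent of $K$ is the kernel
\[
G_{ab}=\sum_{n\geq0}\ \sum_{z_1,\dots,z_n\in X}K(a,z_1)K(z_1,z_2)\cdots K(z_n,b)\,x_{z_1}\cdots x_{z_n}.
\]
Its constant term is $K$. Putting the variables outside a finite set $Y$ equal to zero turns $G_Y$ into the resolvent $G^Y=K_Y(I-xK_Y)^{-1}$ of $K_Y$.

\begin{lem}\label{lem:resolvent}
Let $G$ be the resolvent of $K$.
\begin{itemize}
\item[(a)] $\partial_eG_{ab}=G_{ae}G_{eb}$ for all $a,b,e$.
\item[(b)] For $a\neq b$, $G_{ab}\neq0$ if and only if some walk from $a$ to $b$ has nonzero weight.
\item[(c)] $K$ and $G$ have the same cuts.
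\item[(d)] Equivalent kernels have equivalent resolvents.
\end{itemize}
\end{lem}

\begin{proof}
For (a), break a walk at an interior visit to $e$. For (b), take a shortest walk of nonzero weight from $a$ to $b$. Any other ordering of its interior points skips forward somewhere and so has weight zero. The corresponding monomial thus has a nonzero coefficient. The converse is clear.

For (c), let $T=X\setminus S$. Breaking a walk at its first step into $T$ gives
\[
G[S,T]=(I-K[S,S]x)^{-1}\,K[S,T]\,(I+xG[T,T]).
\]
So $G[S,T]$ has rank at most one if $K[S,T]$ does. The converse follows by taking constant terms of $2\times2$ minors.

For (d), let $Y$ be finite and $f=\det(I-xK_Y)$. Then $G^Y_{aa}=-\partial_af/f$, so the diagonal of $G$ depends only on the principal minors of $K$. By (a), $\kappa_{Y\cup\{e\}}(G)=\partial_e\kappa_Y(G)$ for $e\notin Y$, so the same is true of every cycle sum of $G$.
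\end{proof}

With $f$ as in this proof, one more derivative gives
\begin{equation}\label{eq:rayleigh}
\partial_af\cdot\partial_bf-f\cdot\partial_a\partial_bf=(fG^Y_{ab})\,(fG^Y_{ba}),
\end{equation}
which is the factorization of the Rayleigh difference of $f$ studied in \cite{AV}.

\begin{cor}\label{cor:components}
Two kernels are equivalent if and only if they have the same components and are equivalent on each of them.
\end{cor}

\begin{proof}
Distinct points $a,b$ communicate exactly when $G_{ab}G_{ba}\neq0$, and this cycle sum is the same for equivalent kernels. Conversely, $\kappa_Y(K)=0$ unless $Y$ lies in one component.
\end{proof}

\section{Sign functions and the four-point rule}\label{sec:rule}

Let $K$ be irreducible, so that its resolvent $G$ has no zeros off the diagonal. For distinct $a,b,c$ put
\[
r_{abc}=\frac{G[acb]}{G[abc]}=\frac{G_{ba}}{G_{ab}}\cdot\frac{G_{cb}}{G_{bc}}\cdot\frac{G_{ac}}{G_{ca}}.
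\]
This function is a \emph{cocycle}: it is unchanged by cyclic permutations, is inverted by transpositions, and satisfies
\begin{equation}\label{eq:cocycle}
r_{abc}\,r_{acd}=r_{abd}\,r_{bcd}.
\end{equation}
Both sides equal $G[adcb]/G[abcd]$. A cocycle cannot differ from $1$ on exactly one of the four triples of a quadruple. If $ab|cd$, then Lemma~\ref{lem:resolvent}(c) gives
\begin{equation}\label{eq:split}
G_{ac}G_{bd}=G_{ad}G_{bc}\quad\text{and}\quad G_{ca}G_{db}=G_{da}G_{cb}.
\end{equation}
These equations imply $r_{abc}=r_{abd}$ and $r_{acd}=r_{bcd}$.

\begin{defn}
A triple $\{a,b,c\}$ is \emph{chiral} if $r_{abc}\neq1$ and \emph{neutral} otherwise. A \emph{sign function} is a map $\eps$ from the chiral triples to $\{+,-\}$. A quadruple is \emph{mixed} if it contains triples of both signs, and $\eps$ is \emph{admissible} if each mixed quadruple has a labelling that satisfies \eqref{eq:rule}.
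\end{defn}

Given $\eps$, we factor $r=\sigma\tau$, where $\sigma$ equals $r$ on negative triples and $1$ on all others. Thus $\sigma\neq1$ exactly on the negative triples and $\tau\neq1$ exactly on the positive ones.

Now let $L$ be equivalent to $K$, with resolvent $H$. By Lemma~\ref{lem:resolvent}(d) we have $H_{ab}H_{ba}=G_{ab}G_{ba}$, and the pairs $H[abc],H[acb]$ and $G[abc],G[acb]$ have the same sum and product. They therefore agree up to order. We define $\eps_L$ on a chiral triple to be $+$ if $H[abc]=G[abc]$ and $-$ if $H[abc]=G[acb]$. For this sign function $\sigma_{abc}=H[abc]/G[abc]$, so $\sigma$ and $\tau$ are cocycles.

\begin{thm}\label{thm:main}
Let $K$ be an irreducible kernel on a set $X$ over a field $\F$. The map $L\mapsto\eps_L$ is a bijection from the conjugacy classes of kernels equivalent to $K$ onto the admissible sign functions.
\end{thm}

\begin{proof}[Proof of injectivity]
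Conjugate kernels have conjugate resolvents and hence the same signs. If $\eps_L=\eps_{L'}$, then the two resolvents agree on cycles of length at most three, and so they are conjugate. Taking constant terms, $L$ and $L'$ give the same weight to every closed walk. They are irreducible by Corollary~\ref{cor:components} and so conjugate by Lemma~\ref{lem:walks}.
\end{proof}

We show in the rest of this section that $\eps_L$ is admissible. Surjectivity is proved in Section~\ref{sec:construct}.

\begin{lem}\label{lem:four}
A quadruple that is mixed for $\eps_L$ can be labelled so that $abc,abd$ are negative and $acd,bcd$ are positive. The equations \eqref{eq:split} then hold for both $G$ and $H$.
\end{lem}

\begin{proof}
Since $\sigma$ and $\tau$ are cocycles, each sign occurs at least twice, and this gives the labelling. The cocycle identity for $\sigma$ reads $r_{abc}=r_{abd}$. Call this value $t$ and let $s=r_{acd}$, so that $s,t\neq1$. Comparing cycles of length at most three, we see that on the quadruple $H$ is conjugate to the matrix obtained from $G$ by multiplying $G_{ab}$ by $t$ and dividing $G_{ba}$ by $t$.

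The $4$-cycles that use the step $(a,b)$ have weights $u=G[abcd]$ and $v=G[abdc]$, and their reverses have weights $uts$ and $vt/s$. As $G$ and $H$ have the same cycle sum on the quadruple,
\[
0=(t-1)(u+v)+(t^{-1}-1)(uts+vt/s)=(t-1)(1-s)(u-v/s).
\]
Hence $v=us$, which after cancellation is the first equation of \eqref{eq:split}. Together with $r_{abc}=r_{abd}$ it gives the second. Exchanging the roles of $K$ and $L$ changes no sign, so the same equations hold for $H$.
\end{proof}

The equations \eqref{eq:split} concern four points only. To get a cut of the whole set from them, we use both resolvents.

\begin{prop}\label{prop:cut}
In the situation of Lemma~\ref{lem:four} we have $ab|cd$. Thus $\eps_L$ is admissible.
\end{prop}

\begin{proof}
For distinct $u,v\in X\setminus\{a,c\}$ put
\[
m^G_1(u,v)=\frac{G_{ac}G_{uv}}{G_{av}G_{uc}}=\frac{G[acuv]}{G[av]\,G[cu]},
\qquad
m^G_2(u,v)=\frac{G_{ca}G_{vu}}{G_{va}G_{cu}}=\frac{G[avuc]}{G[av]\,G[cu]}.
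\]
Draw a \emph{$G$-arrow of type $i$} from $u$ to $v$ if $m^G_i(u,v)\neq1$, and define $H$-arrows in the same way. By Lemma~\ref{lem:four} there is no arrow of any kind from $b$ to $d$. We need three facts.

\smallskip
(A) \emph{If $u,e,v$ are distinct and there are $G$-arrows of type $i$ from $u$ to $e$ and from $e$ to $v$, then there is one from $u$ to $v$. The same holds for $H$.}

Let $M_{uv}=G_{uv}-G_{uc}G_{av}/G_{ac}$, which is nonzero exactly when there is a $G$-arrow of type $1$ from $u$ to $v$. Lemma~\ref{lem:resolvent}(a) gives $\partial_eM_{uv}=M_{ue}M_{ev}$, and this proves the claim for type $1$. For the other cases apply it to $K^T$, $L$ and $L^T$.

\smallskip
(B) \emph{If $\{a,c,u,v\}$ has no negative triple, then the $H$-arrows from $u$ to $v$ are the $G$-arrows, with the same types. If it has no positive triple, they are the $G$-arrows with the types exchanged.}

Indeed, on this quadruple $H$ is conjugate to $G$ in the first case and to $G^T$ in the second.

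\smallskip
(C) \emph{If $\{a,c,u,v\}$ is mixed and there is some arrow from $u$ to $v$, then from $u$ to $v$ there are $G$-arrows of both types or $H$-arrows of both types.}

All four triples are chiral. If $acu$ and $auv$ had the same sign, Lemma~\ref{lem:four} would give \eqref{eq:split} for the pairs $\{a,u\}$ and $\{c,v\}$, in both $G$ and $H$, and there would be no arrow from $u$ to $v$. So their signs are opposite, and both $\alpha=\sigma_{acu}\sigma_{auv}$ and $\beta=\tau_{acu}\tau_{auv}$ differ from $1$. With $m=m_1^G(u,v)$ we have
\[
m^G_2(u,v)=\alpha\beta m,\qquad m^H_1(u,v)=\alpha m,\qquad m^H_2(u,v)=\beta m.
\]
If $m=1$ or $\alpha\beta m=1$, then neither $\alpha m$ nor $\beta m$ equals $1$. This proves (C).

\smallskip
We claim that no path of $G$-arrows leads from $b$ to $d$. Suppose otherwise, and let $b=e_0,e_1,\dots,e_k=d$ be a shortest one, so that $k\geq2$. Call $(e_i,e_{i+1})$ a \emph{step}, and call $(e_i,e_j)$ with $j\geq i+2$ a \emph{chord}. No chord carries a $G$-arrow. By (A), each step then carries a $G$-arrow of exactly one type, and these types alternate along the path. By (B) and (C), each step also carries an $H$-arrow.

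Suppose that some chord carries an $H$-arrow, and choose such a chord $(e_i,e_j)$ with $j-i$ maximal. Since it carries no $G$-arrow, (B) and (C) show that it carries $H$-arrows of both types. It is not $(b,d)$, so a step of the path precedes or follows it. By (A) we can compose with the $H$-arrow on this step and obtain a longer chord with an $H$-arrow, which is impossible. So no chord carries an $H$-arrow. Using (A) again, each step carries an $H$-arrow of exactly one type, and these types alternate as well.

It follows that the $G$-type and the $H$-type either agree on every step or differ on every step. By (C), none of the quadruples $\{a,c,e_i,e_{i+1}\}$ is mixed. The first of them contains the negative triple $abc$, so by (B) the types differ on the first step. The last contains the positive triple $acd$, so they agree on the last step. This contradiction proves the claim.

Let $S$ consist of $a$, $b$ and all points that can be reached from $b$ by $G$-arrows. Then $c,d\notin S$, and for all $u\in S$ and $v\notin S$ we have
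\[
G_{uv}=G_{uc}G_{av}/G_{ac}\quad\text{and}\quad G_{vu}=G_{va}G_{cu}/G_{ca},
\]
the cases $u=a$ and $v=c$ being trivial. So $S$ is a cut of $G$, and hence of $K$.
\end{proof}

\section{Constructing a kernel from its signs}\label{sec:construct}

Let $K$ be irreducible and let $\eps$ be any admissible sign function. Its factor $\sigma$ is a cocycle. Indeed, on a quadruple that is not mixed we have $\sigma=1$ or $\sigma=r$, and on a mixed one the cocycle identity is the equation $r_{abc}=r_{abd}$, which follows from $ab|cd$. Fix $o\in X$ and define
\[
H_{ij}=\sigma_{oij}\,G_{ij},
\]
where $\sigma_{oij}=1$ if two of the indices coincide. For distinct $i,j,k$ we then have
\begin{equation}\label{eq:Hcycles}
H_{ii}=G_{ii},\qquad H[ij]=G[ij],\qquad H[ijk]=\sigma_{ijk}\,G[ijk].
\end{equation}

\begin{lem}\label{lem:HG}
The kernels $H$ and $G$ are equivalent.
\end{lem}

\begin{proof}
Fix $e\in X$. For distinct $i,j\in X\setminus\{e\}$ put
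\[
\theta_{ij}=\frac{\partial_eG_{ij}}{G_{ij}}=\frac{G_{ie}G_{ej}}{G_{ij}}=\frac{G[iej]}{G[ij]}
\qquad\text{and}\qquad
\eta_{ij}=\frac{H_{ie}H_{ej}}{H_{ij}}=\frac{H[iej]}{H[ij]}.
\]
By \eqref{eq:Hcycles}, $\eta_{ij}=\theta_{ij}$ unless $ije$ is negative, and $\eta_{ij}=\theta_{ji}$ unless $ije$ is positive. We claim that every cycle $w$ in $X\setminus\{e\}$ of length at least two satisfies
\begin{equation}\label{eq:logder}
\frac{\partial_eH[w]}{H[w]}=\sum_{(i,j)\text{ a step of }w}\eta_{ij}.
\end{equation}
Both sides are sums over the steps of $w$. By triangulating $w$, it is enough to treat lengths two and three. Length two follows from $\eta_{ij}+\eta_{ji}=\theta_{ij}+\theta_{ji}$.

Consider a cycle $ijk$. If $\{i,j,k,e\}$ has no negative triple, both sides of \eqref{eq:logder} equal $\theta_{ij}+\theta_{jk}+\theta_{ki}$. If it has no positive triple, both equal $\theta_{ji}+\theta_{kj}+\theta_{ik}$. If it is mixed, then after a cyclic relabelling we have $ij|ke$, the triples $ijk,ije$ have one sign, and $ike,jke$ have the other. From \eqref{eq:split} we get $\theta_{jk}=\theta_{ik}$ and $\theta_{ki}=\theta_{kj}$, and so
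\[
\eta_{jk}+\eta_{ki}=\theta_{jk}+\theta_{ki}=\theta_{kj}+\theta_{ik}.
\]
Each side of \eqref{eq:logder} is then this quantity plus $\theta_{ij}$ if $ijk$ is positive, and plus $\theta_{ji}$ if it is negative. This proves the claim.

Equation \eqref{eq:logder} says that $\partial_eH[w]$ is the sum of the weights of the cycles obtained by inserting $e$ into $w$. Hence $\kappa_{Y\cup\{e\}}(H)=\partial_e\kappa_Y(H)$ whenever $|Y|\geq2$ and $e\notin Y$. The cycle sums of $G$ obey the same recursion, and they agree with those of $H$ for $|Y|\leq2$.
\end{proof}

We would like to put $x=0$ in $H$, but its entries may have poles there. We show that the weights of its closed walks do not.

\begin{proof}[Proof of surjectivity in Theorem~\ref{thm:main}]
Let $Y$ be a finite set containing $o$ on which $K$ is irreducible. Every finite subset of $X$ lies in such a set. The off-diagonal entries of $G^Y$ are nonzero, so we may put the variables outside $Y$ equal to zero in $H_Y$. This gives a matrix $H^Y$ over the field $\F(x)=\F(x_e:e\in Y)$, and $H^Y$ is equivalent to $G^Y$ by Lemma~\ref{lem:HG}.

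We have $K_Y=G^Y(I+xG^Y)^{-1}$ and $\det(I+xH^Y)=\det(I+xG^Y)\neq0$. Define
\[
B=H^Y(I+xH^Y)^{-1}.
\]
If $y$ is a diagonal matrix of new variables, then
\[
\det(I-yB)=\frac{\det(I+(x-y)H^Y)}{\det(I+xH^Y)}=\frac{\det(I+(x-y)G^Y)}{\det(I+xG^Y)}=\det(I-yK_Y).
\]
So $B$ is equivalent to $K_Y$ over $\F(x)$, and in particular it is irreducible.

The resolvent $\widetilde H(y)=B(I-yB)^{-1}$ is equivalent to $G^Y(y)$ and satisfies $\widetilde H(x)=H^Y$. Each weight $\widetilde H[ijk](y)$ equals $G^Y[ijk](y)$ or $G^Y[ikj](y)$. It is thus a rational function of $y$ with coefficients in $\F$, and so is determined by its value at $y=x$. Hence $\widetilde H(y)$ and $H^Y(y)$ agree on all cycles of length at most three, and they are conjugate.

For a closed walk $w$ in $Y$, it follows that $H^Y[w](y)=\widetilde H[w](y)$. The left side lies in $\F(y)$, and the denominator of the right side divides a power of $\det(I-yK_Y)$. This weight is therefore a power series over $\F$, and its constant term is $B[w]$. Call this constant term $W(w)$. It does not depend on $Y$, because $H^{Y'}[w]$ specializes to $H^Y[w]$ when $Y\subset Y'$.

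Since the matrices $B$ are irreducible, Lemma~\ref{lem:walks} applies to $W$ and gives a kernel $L$ over $\F$. For each $Y$ the matrix $L_Y$ is conjugate to $B$. So $L$ is equivalent to $K$, and the resolvent of $L_Y$ has the same triangle weights as $H^Y$. Letting $Y$ grow and using \eqref{eq:Hcycles}, we get $\eps_L=\eps$.
\end{proof}

\section{Kernels without cuts and fibers of the principal minor map}\label{sec:fibers}

\begin{lem}\label{lem:mixed}
If an admissible sign function takes both values on the triples of $Y\subset X$, then $Y$ contains a mixed quadruple.
\end{lem}

\begin{proof}
Suppose that it contains none. As $\sigma$ and $\tau$ are cocycles, no quadruple has exactly one triple of a given sign. So for any fixed $o\in Y$ there are a negative triple $oij$ and a positive triple $okl$ in $Y$. The points $i,j,k,l$ are distinct, since otherwise these triples lie in a mixed quadruple. Each of $oik$, $oil$, $ojk$ shares one quadruple with $oij$ and another with $okl$, and so is neutral. Then $ijk$ must be negative and $ikl$ positive, and $\{i,j,k,l\}$ is mixed.
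\end{proof}

\begin{cor}\label{cor:rigid}
If $K$ is irreducible and has no cut, then every kernel equivalent to $K$ is conjugate to $K$ or to $K^T$.
\end{cor}

\begin{proof}
An admissible sign function has no mixed quadruple, so it is constant by Lemma~\ref{lem:mixed}. The constant sign functions are $\eps_K$ and $\eps_{K^T}$.
\end{proof}

When $|X|\geq4$, a kernel whose $2\times2$ minors on four distinct points are all nonzero is irreducible and has no cut. So in this case the hypothesis of \cite{Man2} is needed for only one of the two kernels.

Now let $X$ be finite with $|X|\geq3$, and let $K$ be irreducible. Two subsets \emph{cross} if they divide $X$ into four nonempty parts. The function $S\mapsto\rank K[S,X\setminus S]$ is submodular, and it is positive on nonempty proper subsets. Hence the family consisting of the cuts, the singletons and the complements of singletons is closed under complements and under intersections of crossing members.

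Cunningham and Edmonds \cite{CE} describe any such family by a tree with leaf set $X$ and no vertex of degree two. Deleting an inner vertex $v$ partitions $X$ into $d_v$ \emph{branches}. Each inner vertex is \emph{prime}, \emph{complete} or \emph{circular}, vertices of degree three count as prime, and the branches at a circular vertex are cyclically ordered. The family consists of the branches and their complements, the nonempty proper unions of branches at a complete vertex, and the nonempty proper unions of consecutive branches at a circular vertex.

Three leaves lie in distinct branches of exactly one vertex, their \emph{median}. We call a vertex \emph{chiral} if it is the median of a chiral triple.

\begin{thm}\label{thm:count}
Let $K$ be an irreducible matrix of size at least three. The number of conjugacy classes of matrices with the same principal minors as $K$ is
\[
2^p\prod_v(d_v-1)!\,,
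\]
where $p$ is the number of chiral prime vertices and $v$ runs over the chiral circular vertices.
\end{thm}

\begin{proof}
We count admissible sign functions. Let $a,a'$ lie in one branch at $v$, and let $b,c$ lie in two other branches. Then $aa'|bc$, so $r_{abc}=r_{a'bc}$. If $abc$ and $a'bc$ had opposite signs, \eqref{eq:rule} would give a cut separating $a$ from $a'$ and $b$ from $c$. This is impossible, as no cut crosses a branch. So the chirality and the sign of a triple depend only on its three branches at its median.

Conversely, a sign function with this property obeys the rule on every quadruple that some edge of the tree divides into two pairs. Every other quadruple lies in four distinct branches of one vertex. We may therefore count separately at each vertex, on a set with one point in each branch.

At a prime vertex no cut divides four of these points into pairs. By Lemma~\ref{lem:mixed} the sign is constant, which gives two choices if the vertex is chiral. At a complete vertex, \eqref{eq:split} holds for every labelling of four such points, so
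\[
\frac{G[abc]}{G[acb]}=\frac{G_{ab}}{G_{cb}}\cdot\frac{G_{bc}}{G_{ac}}\cdot\frac{G_{ca}}{G_{ba}}
=\frac{G_{ad}}{G_{cd}}\cdot\frac{G_{bd}}{G_{ad}}\cdot\frac{G_{cd}}{G_{bd}}=1,
\]
and there is nothing to choose.

At a circular vertex, four points $a,b,c,d$ in cyclic order satisfy $ab|cd$ and $bc|da$ but not $ac|bd$. Thus $r$ takes a single value on all cyclically ordered triples, and if the vertex is chiral then all of them are chiral. Encode a sign function by reversing the orientation of each negative triple. The rule allows six patterns on $a,b,c,d$, two constant and four mixed, and these encode exactly the six cyclic orders of the four points. An orientation of the triples of a set is a cyclic order if and only if it is one on every four points. So there are $(d_v-1)!$ choices.
\end{proof}

\section{Measurable kernels and determinantal point processes}\label{sec:measure}

Let $\mu$ be a nonzero $\sigma$-finite measure on a standard Borel space $X$. A purely atomic measure amounts to a countable set, which we have already treated. In this section we assume that $\mu$ has no atoms. Only its null sets matter, so we take it to be a probability measure.

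Kernels are now Borel functions $X\times X\to\C$. They are \emph{equivalent} if \eqref{eq:equiv} holds $\mu^n$-almost everywhere for each $n$. They are \emph{conjugate} if $L(a,a)=K(a,a)$ for almost every $a$ and $L(a,b)=g(a)K(a,b)/g(b)$ for almost every $(a,b)$, with $g$ Borel and nowhere zero. A \emph{measurable cut} is a Borel set $S$ with $0<\mu(S)<1$ such that almost all $2\times2$ minors of $K[S,X\setminus S]$ and $K[X\setminus S,S]$ vanish.

\subsection{Sampling}
A \emph{sample} $\Omega$ is the set of terms of an infinite sequence of independent points with law $\mu$. A statement that holds for almost every $n$-tuple holds almost surely for all $n$-tuples of distinct points of $\Omega$. In particular, two kernels are equivalent if and only if their restrictions to $\Omega$ are almost surely equivalent. Adding independent points to a sample gives a sample. So, by Fubini's theorem, an almost sure property of samples holds on $\Omega\cup\{z_1,\dots,z_n\}$ for almost every $\Omega$ and almost every $(z_1,\dots,z_n)$.

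For fixed $a,b,c$, the event that this triple is chiral for the restriction of $K$ to $\Omega\cup\{a,b,c\}$ has probability $0$ or $1$, by the Hewitt--Savage law. We call the triple \emph{chiral} if the probability is $1$. We define communication, the relation $ab|cd$ and the signs $\eps_L$ in the same way. The events involved are Borel; for $ab|cd$ this is because, by compactness, the relation holds in a countable set if and only if it holds in all finite subsets containing the four points. Almost surely, on all tuples from $\Omega$, these notions agree with the ones computed inside $\Omega$. We call $K$ \emph{irreducible} if almost every two points communicate.

\begin{prop}\label{prop:components}
There is an at most countable family of disjoint sets $X_j$ of positive measure, unique up to null sets, such that almost every pair of points communicates if and only if it lies in a single $X_j$. The kernel $K$ is irreducible on each $X_j$. A kernel $L$ is equivalent to $K$ if and only if it has the same diagonal almost everywhere, has the same sets $X_j$, and is equivalent to $K$ on each of them.
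\end{prop}

\begin{proof}
Fix a typical $\Omega$. Choose a point $o_j$ in each of its components with at least two elements, and let $X_j$ be the set of points that communicate with $o_j$. For almost every communicating pair $(a,b)$, the points communicating with $a$ form a set of positive measure, which almost surely contains infinitely many points of $\Omega$. Since communication is an equivalence relation on $\Omega\cup\{a,b\}$, the sets $X_j$ have the first property, and it determines them up to null sets.

Almost surely, the components of a new sample are its intersections with the $X_j$ and singletons. Each such intersection is a sample of $X_j$. This gives irreducibility on $X_j$, and the last claim follows from Corollary~\ref{cor:components}.
\end{proof}

\subsection{The classification}
We identify Borel sign functions that agree almost everywhere, and call one \emph{admissible} if it obeys the four-point rule on almost every quadruple.

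\begin{thm}\label{thm:measurable}
Let $K$ be an irreducible measurable kernel. The map $L\mapsto\eps_L$ is a bijection from the conjugacy classes of measurable kernels equivalent to $K$ onto the admissible sign functions.
\end{thm}

\begin{proof}
Applying Theorem~\ref{thm:main} on a sample shows that $\eps_L$ is admissible and depends only on the conjugacy class of $L$.

Let $\eps$ be admissible, and fix a typical sample $\Omega$ and a point $o\in\Omega$. For every $n$ and almost every $z=(z_1,\dots,z_n)$, the kernel $K$ is irreducible and $\eps$ is admissible on $\Omega_z=\Omega\cup\{z_1,\dots,z_n\}$. Section~\ref{sec:construct} assigns a weight $W(w)$ to each closed walk $w$ in $\Omega_z$. It is computed from the restrictions of $K$ and $\eps$ to any finite set that contains $o$ and $w$ and on which $K$ is irreducible. We may take this set to consist of the points of $w$ and finitely many points of $\Omega$. So $W(w)$ does not depend on the other entries of $z$, and it is a Borel function of the points of $w$.

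Enumerate the pairs of finite sequences in $\Omega$. For $a\in X$, take the first pair that can serve as the interior points of walks $p_a$ from $o$ to $a$ and $q_a$ from $a$ to $o$ with $W(p_aq_a)\neq0$. Such a pair exists for almost every $a$ and is a Borel function of $a$. Define $L$ by \eqref{eq:fromwalks} where this makes sense, and by $0$ elsewhere. Then $L$ is Borel. For almost every $z$, its restriction to $\Omega_z$ is the kernel constructed in Section~\ref{sec:construct}. The same holds with $z$ replaced by a second sample. Hence $L$ is equivalent to $K$, and $\eps_L=\eps$ almost everywhere.

Finally, let $L'$ and $L''$ be equivalent to $K$ with sign function $\eps$, and choose $\Omega$ typical for them as well. By Theorem~\ref{thm:main}, both have the closed-walk weights $W$ on $\Omega\cup\{a,b\}$ for almost every $(a,b)$. By Lemma~\ref{lem:walks} both are conjugate to $L$, through the Borel functions $a\mapsto L'[p_a]$ and $a\mapsto L''[p_a]$.
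\end{proof}

\begin{thm}\label{thm:rigid}
If $K$ is irreducible and has no measurable cut, then every measurable kernel equivalent to $K$ is conjugate to $K$ or to $K^T$.
\end{thm}

\begin{proof}
Suppose that some admissible sign function is not almost everywhere constant. By Lemma~\ref{lem:mixed}, a sample almost surely contains a mixed quadruple. So the quadruples with $ab|cd$ have positive measure. From this we construct a measurable cut.

By Fubini's theorem we can fix $a$, $c$ and $\Omega$ with two properties. First, $K$ is irreducible on $Z=\Omega\cup\{a,c\}$. Second, there is a set $P\subset X^2$ of positive measure such that, for each $(b,d)\in P$ and almost every sample $\Omega'$, the relation $ab|cd$ holds in $Z\cup\Omega'\cup\{b,d\}$. Let $G$ be the resolvent of $K$ with the variables outside $Z$ put equal to zero. Then $G_{ac}G_{ca}\neq0$. Define a Borel relation on $X$ by
\[
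u\to v\quad\text{if}\quad G_{uv}G_{ac}\neq G_{uc}G_{av}\quad\text{or}\quad G_{vu}G_{ca}\neq G_{va}G_{cu}.
\]
Let $R(u)$ be the set of $v$ such that either $u\to v$ or, for some $n\geq1$, the tuples with $u\to z_1\to\dots\to z_n\to v$ have positive measure. By Lemma~\ref{lem:resolvent}(c), in any set containing $Z$, no arrow leaves a cut that contains $a$ but not $c$. A set of tuples of positive measure almost surely contains a tuple from $\Omega'$. Hence $d\notin R(b)$ for $(b,d)\in P$, and the set $U=\{b:\mu(R(b))<1\}$ has positive measure.

Call a Borel set $S$ \emph{closed} if the arrows from $S$ to its complement form a null set. Each $R(u)$ is closed, by Fubini's theorem. If $\mu(R(b))>0$ for some $b\in U$, let $S=R(b)$. Otherwise every Borel subset of $U$ is closed, and we let $S$ be one with $0<\mu(S)<1$. In both cases $G_{uv}=G_{uc}G_{av}/G_{ac}$ and $G_{vu}=G_{va}G_{cu}/G_{ca}$ for almost every $u\in S$ and $v\notin S$. Taking constant terms of $2\times2$ minors shows that $S$ is a measurable cut.
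\end{proof}

\subsection{Analytic and continuous kernels}
We write $\rho_1(a)=K(a,a)$ and $\rho_2(a,b)=K(a,a)K(b,b)-K(a,b)K(b,a)$.

\begin{cor}\label{cor:classical}
Every measurable kernel equivalent to $K$ is conjugate to $K$ or to $K^T$ in each of the following cases.
\begin{itemize}
\item[(a)] $X$ is a connected open subset of $\R^d$ with Lebesgue measure, and $K\colon X\times X\to\C$ is real-analytic and not identically zero.
\item[(b)] $X$ is a connected Polish space that stays connected when any one point is removed, $\mu$ has full support, $K$ is continuous, $\rho_1$ has no zeros, and $\rho_2$ has no zeros off the diagonal.
\item[(c)] $X=\R^d$ with Lebesgue measure and $K(a,b)=k(a-b)$, where $k$ is continuous, $k(0)\neq0$, and $k(t)k(-t)\neq k(0)^2$ for $t\neq0$.
\end{itemize}
\end{cor}

A translation-invariant Hermitian correlation kernel is given by the Fourier transform $k$ of an integrable function with values in $[0,1]$; see \cite{Sosh}. If it is nonzero then $|k(t)|<k(0)$ for $t\neq0$, and so (c) applies.

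\begin{proof}
A kernel conjugate to a symmetric one has no chiral triples. By Theorems~\ref{thm:measurable} and~\ref{thm:rigid}, it is thus enough to show that $K$ is irreducible, and that it is conjugate to a symmetric kernel if it has a measurable cut.

(a) The kernel is nonzero almost everywhere and hence irreducible. If it has a measurable cut, then its $2\times2$ minor is an analytic function on $X^4$ that vanishes on a set of positive measure, and so vanishes identically. Then $K(a,b)=u(a)v(b)$ with $u,v\neq0$ almost everywhere. Conjugating by a Borel square root of $v/u$ makes it symmetric.

(b) Every point has a neighborhood $V$ such that $K$ has no zeros on $V\times V$. A sample is almost surely dense and $X$ is connected, so $K$ is irreducible. Suppose that $S$ is a measurable cut, and let $A$ and $B$ be the supports of the restrictions of $\mu$ to $S$ and to $X\setminus S$. These are infinite closed sets that cover $X$. By continuity, $K[A,B]$ and $K[B,A]$ have rank at most one. Thus $\rho_2$ vanishes on $(A\cap B)^2$, and $A\cap B$ has at most one point. As $X$ is connected it has exactly one, and removing this point disconnects $X$. So there is no measurable cut.

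(c) For $d\geq2$ this is a case of (b). For $d=1$ the same argument gives irreducibility, and shows that if there is a measurable cut then $A$ and $B$ are the two closed half-lines at some point. The rank conditions give $k(s+t)k(0)=k(s)k(t)$ whenever $st\geq0$. Hence $k(t)=k(0)e^{\alpha t+\beta|t|}$ for some $\alpha,\beta\in\C$, and conjugating by $e^{-\alpha a}$ makes $K$ symmetric.
\end{proof}

\section{A family of kernels for one process}\label{sec:examples}

We finish by showing that the hypothesis on cuts in Theorem~\ref{thm:rigid} cannot be dropped, even for a bounded kernel without zeros that defines a point process. Let $X=[0,1]$ with Lebesgue measure. For a Borel injection $\varphi\colon X\to\R$ define
\[
K_\varphi(a,b)=\begin{cases}
\phantom{-}1&\text{if }\varphi(a)<\varphi(b),\\
\phantom{-}2&\text{if }a=b,\\
-1&\text{if }\varphi(a)>\varphi(b).
\end{cases}
\]

\begin{prop}
Each $K_\varphi$ is a kernel of the equal mixture of the Poisson processes of intensities $1$ and $3$. These kernels fall into a continuum of conjugacy classes.
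\end{prop}

\begin{proof}
List $n$ distinct points in increasing order of $\varphi$. Their matrix is $2I+A$, where $A$ is skew-symmetric with all entries above the diagonal equal to $1$. The principal minors of $A$ of odd order vanish. Those of even order equal $1$, as one sees by expanding the Pfaffian along its first row. Hence
\[
\rho_n=\sum_{j\geq0}\binom{n}{2j}2^{n-2j}=\frac{3^n+1}{2},
\]
and these are the correlation functions of the mixture.

The weight $K_\varphi[abc]$ is $-1$ or $1$ according to the cyclic order of $\varphi(a),\varphi(b),\varphi(c)$, and conjugation does not change it. For $0<t<1$, let $\varphi_t$ reverse the interval $[0,t]$ and fix the other points. If $a<b<c$, then $K_{\varphi_t}[abc]$ equals $1$ for $b<t$ and $-1$ for $b>t$. So the kernels $K_{\varphi_t}$ are pairwise non-conjugate.
\end{proof}

\end{document}
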